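\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\law}{\overset{{\rm in\,law}}{=}}

\title{On the Selberg Integral Distribution, Arbitrary Weights\\ and the Fr\'echet Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ostrovsky's factorization of the Selberg integral distribution into a lognormal, a Fr\'echet distribution and an independent remainder is extended from the weights $s^{\lambda_1}(1-s)^{\lambda_2}$ to every non-negative weight that the limit lognormal measure integrates. Both explicit factors are shown to be optimal. On the circle, the total mass is shown to be a factor of every weighted mass. The proof converts Ward identities into a chain of Lyapunov equations, which express the density of the remainder as a sum of squares. Applications are given to sharp non-asymptotic tail bounds, the derivative martingale and the dual chaos. Infinite divisibility of the logarithm is shown to fail for general weights.
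\end{abstract}

\section{Introduction}

Let $M$ be the limit lognormal measure on the unit interval, that is, the Gaussian multiplicative chaos with covariance $-(2/\tau)\log|s-t|,$ $\tau>1.$ Write $M(\varphi)=\int\varphi\,dM.$ When $\varphi(s)=s^{\lambda_1}(1-s)^{\lambda_2},$ the integral moments of $M(\varphi)$ are Selberg integrals. The master theorem of Ostrovsky \cite[Theorem 5.1]{O} states that a certain ratio of double gamma functions is the Mellin transform of a probability distribution $M_{(a,x)},$ equal to a constant times a lognormal $L$ times three inverse Barnes beta distributions. It leads to the factorization
\begin{equation}\label{intro}
\int_0^1 s^{\lambda_1}(1-s)^{\lambda_2}\,M(ds)\law\frac{2\pi}{\Gamma(1-1/\tau)}\,M_{(a,x)}\,Y,
\end{equation}
where $Y$ is a Fr\'echet distribution of index $\tau.$ This identity was conjectured in \cite{FLDR}, \cite{O13}, \cite{O} and proved by Remy and Zhu \cite{RZ}. Up to a constant, $Y$ is also the law of the total mass on the circle, as predicted in \cite{FB} and proved by Remy \cite{R} and by Chhaibi and Najnudel \cite{CN}. It is suggested in \cite{O} that $Y$ is inherited from the circle and that $M_{(a,x)}$ accounts for the passage to the interval.

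The master theorem thus says that a positive measure remains when $L$ and $Y$ are removed from the law of $M(\varphi)$ by deconvolution. Its proof depends on a closed formula for the Mellin transform. The same is true of the Fr\'echet factor for the circle with one insertion \cite{O16}, \cite{RZ2}. For general weights the closest results that we know concern the asymptotics of the tail and are due to Rhodes and Vargas \cite{RVtail} and Wong \cite{W}. The law of the entire measure on the circle is described in \cite{CN}. However, the normalized measure is not independent of its total mass, so that description does not exhibit a common factor of the weighted masses.

Our contribution has three parts. First, we remove the restriction on the weight. We prove that for every Borel $\varphi\geq0$ with $M(\varphi)<\infty$ there is a probability distribution $R_\varphi$ such that
\begin{equation}\label{intro2}
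M(\varphi)\law\frac{2\pi}{\Gamma(1-1/\tau)}\,L\,R_\varphi\,Y.
\end{equation}
The product $LR_\varphi$ takes the place of $M_{(a,x)},$ and the constant in the master theorem becomes a geometric mean with respect to the equilibrium measure. If $\varphi$ is supported on several intervals, the variance of $\log L$ can be increased to a value determined by their logarithmic capacity, and this value is optimal. The factorization extends to the critical case $\tau=1$ and to the dual range $\tau<1.$

Second, we explain the origin of $Y.$ On the circle, the total mass is a factor of every weighted mass. The other factor is obtained from a family of distributions that we construct algebraically for arbitrary periods $(a_1,a_2),$ including complex conjugate ones, and that has the scaling invariance of Barnes beta distributions.

Third, we derive sharp inequalities. The asymptotic tail of $M(\varphi)$ is an upper bound at every level. On the circle, constants give the stochastically largest mass among the weights of a given $L^\tau$ norm and the stochastically smallest mass among the weights of a given geometric mean. We also show that the remaining conclusion of the master theorem, infinite divisibility of the logarithm, does not extend to all weights.

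The paper is organized as follows. Section 2 collects the known results that we use. Section 3 constructs the new family of distributions. Sections 4 and 5 treat the circle and the interval, and Section 6 the critical and dual cases. Section 7 contains the proof of the identity that links Section 3 to the chaos. Section 8 gives conclusions.

\section{A Review of the Limit Lognormal Measure}

The factors of a product that appears in an identity in law are always independent. The Fr\'echet distribution $Y=Y(\tau)$ is defined by
\[
\PP[Y\leq y]=\exp(-y^{-\tau}),\qquad \E[Y^q]=\Gamma(1-q/\tau),\quad \Re(q)<\tau.
\]
Let $\tau>1.$ As above, $M$ is the chaos on $[0,1]$ with covariance $-(2/\tau)\log|s-t|$ and mean $ds.$ Let $\mu$ be the chaos on the unit circle $\T$ with covariance $-(2/\tau)\log|z-w|$ and mean equal to the normalized arc length $m.$

We use the following standard facts, see \cite{K}, \cite{RV}, \cite{Sh}. Both measures are almost sure weak limits of uniformly integrable martingales and have no atoms. The law of a chaos depends only on its covariance and its mean. Adding an independent continuous centered Gaussian field $G$ to the underlying field multiplies the chaos by $\exp(G-\E[G^2]/2).$

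\begin{theorem}[Remy \cite{R}]\label{FBthm}
The total mass $Z\triangleq\mu(\T)$ has the law of $Y/\Gamma(1-1/\tau).$
\end{theorem}

\begin{theorem}[Ostrovsky \cite{O}, Remy and Zhu \cite{RZ}]\label{master}
Let $a_1,a_2,x_1,x_2>0.$ The function
\[
\frac{\Gamma_2(x_1-q\,|\,a)}{\Gamma_2(x_1\,|\,a)}\,
\frac{\Gamma_2(x_2-q\,|\,a)}{\Gamma_2(x_2\,|\,a)}\,
\frac{\Gamma_2(a_1+a_2-q\,|\,a)}{\Gamma_2(a_1+a_2\,|\,a)}\,
\frac{\Gamma_2(x_1+x_2-q\,|\,a)}{\Gamma_2(x_1+x_2-2q\,|\,a)}
\]
is the Mellin transform of
\begin{equation}\label{masterfac}
M_{(a,x)}\law 2^{-(2(x_1+x_2)-(a_1+a_2))/a_1a_2}\,L\,X_1X_2X_3.
\end{equation}
Here $\log L$ is centered normal with variance $4\log2/a_1a_2,$ the $X_i\geq1$ are inverse Barnes beta distributions, and $\log M_{(a,x)}$ is infinitely divisible. If $a=(1,\tau),$ $\tau>1,$ and $x_i=1+\tau(1+\lambda_i),$ then \eqref{intro} holds.
\end{theorem}

Theorem \ref{master} is only used for comparison. We will need an elementary lemma on limits.

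\begin{lemma}[Closure]\label{closure}
Let $W_j,W>0$ and $R_j\geq0.$ Assume that $W_j\to W$ and $W_jR_j\to A$ in law, where $W_j$ and $R_j$ are independent, and that $\E[W^{iy}]\neq0$ for all real $y.$ Then $R_j$ converges in law to the unique distribution $R$ on $[0,\infty)$ that satisfies $A\law WR.$
\end{lemma}
\begin{proof}
The inequality $\PP[W_jR_j>cy]\geq\PP[W_j>c]\,\PP[R_j>y]$ shows that $(R_j)$ is tight. Every limit point $R$ satisfies $A\law WR,$ and is determined by $\E[A^{iy};A>0]=\E[W^{iy}]\,\E[R^{iy};R>0].$
\end{proof}

\section{A New Family of Probability Distributions}

Let $a=(a_1,a_2)$ be such that
\[
Q\triangleq a_1+a_2>0,\qquad \omega\triangleq a_1a_2>0.
\]
Let $v=(v_1,v_2,\dots)$ be a complex sequence with finitely many non-zero terms. Put
\[
V(z)\triangleq2\Re\sum_{k\geq1}v_kz^k,\qquad \|v\|^2\triangleq\sum_{k\geq1}k|v_k|^2,\qquad
\partial_k\triangleq\frac{\partial}{\partial v_k},\qquad \bar\partial_k\triangleq\frac{\partial}{\partial\bar v_k}.
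\]
Give $v_k$ the degree $k,$ and let $\mathcal P_n$ be the finite-dimensional space of polynomials in $v$ that are homogeneous of degree $n.$ Let $\mathcal H_n$ be the span of the products $p_1\bar p_2$ with $p_1,p_2\in\mathcal P_n.$ Let $\mathcal C_n\subset\mathcal H_n$ consist of the finite sums of squares $|p|^2.$ It is a closed convex cone, because it corresponds to the positive semidefinite matrices of coefficients. The operator
\begin{equation}\label{Adef}
\A\triangleq Q\sum_{k\geq1}k^2v_k\partial_k+\sum_{j,k\geq1}\Bigl(\omega\,jk\,v_jv_k\,\partial_{j+k}-(j+k)\,v_{j+k}\,\partial_j\partial_k\Bigr)
\end{equation}
preserves each $\mathcal P_n.$ We write $\bar\A$ for the same operator in the variables $\bar v.$

\begin{definition}\label{Hdef}
For $q>-Q,$ define $H_n=H_n(q,v\,|\,a)\in\mathcal H_n$ by $H_0=1$ and
\begin{equation}\label{rec}
(\A+\bar\A+2nq)\,H_n=2\omega Q\sum_{k=1}^n k^3|v_k|^2\,H_{n-k},\qquad n\geq1.
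\end{equation}
\end{definition}

\begin{theorem}[Existence]\label{exist}
The recursion \eqref{rec} has a unique solution. For every $v$ there is a probability distribution $T(a,v)$ on $[0,\infty)$ such that
\begin{equation}\label{TL}
\E\bigl[e^{-qT(a,v)}\bigr]=e^{-\omega\|v\|^2}\sum_{n=0}^\infty H_n(q,v\,|\,a),\qquad q>-Q,
\end{equation}
as an identity in $[0,\infty].$ It has mass $e^{-\omega\|v\|^2}$ at zero and a density on $(0,\infty).$
\end{theorem}
\begin{proof}
Declare the monomials $\prod_k v_k^{\alpha_k}$ orthogonal, with squared norms $\prod_k\alpha_k!/(\omega k)^{\alpha_k}.$ The adjoint of $\partial_k$ is then multiplication by $\omega kv_k.$ Hence the adjoint of $(j+k)v_{j+k}\partial_j\partial_k$ is $\omega jk\,v_jv_k\partial_{j+k},$ and the double sum in \eqref{Adef} is skew-adjoint. The first term of \eqref{Adef} is diagonal, with eigenvalues $Q\sum k^2\alpha_k\geq Qn$ on $\mathcal P_n.$ Therefore $e^{-u\A}$ has norm at most $e^{-Qnu}$ on $\mathcal P_n$ for $u\geq0.$

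The semigroup $S_u\triangleq e^{-u(\A+\bar\A)}$ acts on $\mathcal H_n$ by
\[
S_u(p_1\bar p_2)=(e^{-u\A}p_1)\,\overline{(e^{-u\A}p_2)}.
\]
It preserves $\mathcal C_n$ and has norm at most $e^{-2Qnu}.$ Thus, for $n\geq1$ and $q>-Q,$
\begin{equation}\label{inv}
(\A+\bar\A+2nq)^{-1}=\frac1{2n}\int_0^\infty e^{-qt}\,S_{t/2n}\,dt\quad\text{on }\mathcal H_n,
\end{equation}
which proves the first statement.

Define $\mathcal H_n$-valued measures on $[0,\infty)$ by $h_0=\delta_0$ and
\begin{equation}\label{hdef}
\frac{h_n(dt)}{dt}\triangleq\frac{\omega Q}{n}\sum_{k=1}^nk^3\int_{[0,t]}S_{(t-u)/2n}\bigl[\,|v_k|^2\,h_{n-k}(du)\bigr].
\end{equation}
Multiplication by $|v_k|^2$ maps $\mathcal C_{n-k}$ into $\mathcal C_n,$ so $h_n$ takes values in $\mathcal C_n$ by induction. In particular, its evaluation at any $v$ is a positive measure. By \eqref{rec}, \eqref{inv} and induction, its Laplace transform is $H_n.$ Consequently
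\begin{equation}\label{Tlaw}
e^{-\omega\|v\|^2}\sum_{n\geq0}h_n(dt)
\end{equation}
is a positive measure whose Laplace transform is the right-hand side of \eqref{TL}.

It remains to compute its total mass. We have
\[
e^{-\omega\|v\|^2}\A\,e^{\omega\|v\|^2}=\omega Q\sum_kk^3|v_k|^2+\omega^2\sum_{j,k}jk(j+k)\bigl(v_jv_k\bar v_{j+k}-\bar v_j\bar v_kv_{j+k}\bigr),
\]
and the last sum is purely imaginary. The homogeneous components of $e^{\omega\|v\|^2}$ therefore solve \eqref{rec} with $q=0.$ By uniqueness, $\sum_nH_n(0,v\,|\,a)=e^{\omega\|v\|^2},$ so \eqref{Tlaw} has mass one.
\end{proof}

\begin{corollary}[Scaling invariance]\label{scale}
$T(a,v)$ is symmetric in $a_1,a_2,$ and $\kappa\,T(\kappa a,v)\law T(a,\kappa v)$ for $\kappa>0.$
\end{corollary}
\begin{proof}
The recursion depends on $a$ only through $Q$ and $\omega.$ Substitution in \eqref{rec} gives $H_n(\kappa q,v\,|\,\kappa a)=H_n(q,\kappa v\,|\,a).$
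\end{proof}

\begin{remark}
The operator $\A$ is the Calogero--Sutherland Hamiltonian in collective variables, whose expression through Virasoro generators goes back to \cite{AMOS}. Equation \eqref{rec} is a matrix analogue of the recursion for the Harish-Chandra series. The iteration \eqref{hdef} has the form of the jump expansion of a quantum dynamical semigroup \cite{D}.
\end{remark}

\section{New Results on the Circle}

In this section $\tau>1$ and $a=(1,\tau),$ so that $Q=1+\tau$ and $\omega=\tau.$ The following identity connects Section 3 with the chaos. Its proof is given in Section 7.

\begin{theorem}[Mellin transform]\label{link}
For every $v$ and every $q>0,$
\[
\E\bigl[\mu(e^V)^{-q}\bigr]=\E[Z^{-q}]\;e^{-\tau\|v\|^2}\sum_{n=0}^\infty H_n(q,v\,|\,a).
\]
Equivalently, $\mu(e^V)\law Z\,e^{T(a,v)}.$
\end{theorem}

\begin{theorem}[Factorization on the circle]\label{circle}
Let $\psi\geq0$ be a Borel function on $\T$ with $\mu(\psi)<\infty$ almost surely. There is a unique probability distribution $U_\psi$ on $[0,\infty)$ such that
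\begin{equation}\label{circfac}
\mu(\psi)\law Z\,U_\psi.
\end{equation}
It satisfies $\E[U_\psi]=\int\psi\,dm$ and $\E[U_\psi^\tau]=\int\psi^\tau dm.$ If $\log\psi\in L^1(m),$ then $U_\psi\geq\exp\int\log\psi\,dm.$
\end{theorem}
\begin{proof}
By Theorem \ref{FBthm}, $\E[Z^{iy}]$ does not vanish. This gives uniqueness and allows us to use Lemma \ref{closure}. The formula for the mean follows from \eqref{circfac}, since $\E[Z]=1.$

\emph{Step 1.} Let $\log\psi$ be a trigonometric polynomial. After dividing $\psi$ by a constant we may assume $\psi=e^V.$ Then $U_\psi=e^{T(a,v)}\geq1$ by Theorem \ref{link}. The formula for the mean reads
\begin{equation}\label{meanid}
\sum_{n\geq0}H_n(-1,v\,|\,1,\tau)=e^{\tau\|v\|^2}\int e^V dm.
\end{equation}
Replace $v_k$ by $r^kv_k$ and compare the coefficients of $r^{2n}.$ On both sides they are rational functions of $\tau$ without poles in $\tau>0,$ because $-1>-Q.$ Hence \eqref{meanid} holds for all $\tau>0.$ By Corollary \ref{scale}, $\tau T(a,v)$ has the law of $T((1,1/\tau),\tau v).$ Applying \eqref{meanid} to $1/\tau$ and $\tau v$ gives $\E[U_\psi^\tau]=\int e^{\tau V}dm.$

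\emph{Step 2.} Let $\log\psi$ be bounded and let $\psi_j$ be the exponentials of its Fej\'er means. They converge to $\psi$ boundedly and almost everywhere, so
\[
\E|\mu(\psi_j)-\mu(\psi)|\leq\int|\psi_j-\psi|\,dm\to0.
\]
For general $\psi,$ take $\psi_j=\min(\max(\psi,1/j),j).$ Then $\mu(\psi_j)\to\mu(\psi)$ almost surely by dominated convergence. Two applications of Lemma \ref{closure} give \eqref{circfac} and the lower bound on $U_\psi.$ Fatou's lemma gives
\begin{equation}\label{Jup}
J(\psi)\triangleq\E[U_\psi^\tau]\leq\int\psi^\tau dm.
\end{equation}

\emph{Step 3.} By Theorem \ref{FBthm} and monotone convergence,
\begin{equation}\label{Jtail}
y^\tau\,\PP\bigl[\Gamma(1-1/\tau)\mu(\psi)>y\bigr]=y^\tau\,\E\bigl[1-e^{-(U_\psi/y)^\tau}\bigr]\uparrow J(\psi),\qquad y\to\infty.
\end{equation}
Thus $J$ is increasing in $\psi.$ For bounded $\psi,\psi'$ and $0<\varepsilon<1,$ the inequality $\mu(\psi')\leq\mu(\psi)+\mu(|\psi'-\psi|)$ together with \eqref{Jup} and \eqref{Jtail} yields
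\[
J(\psi')\leq(1-\varepsilon)^{-\tau}J(\psi)+\varepsilon^{-\tau}\int|\psi'-\psi|^\tau dm.
\]
Let $\psi'\to\psi$ in $L^\tau$ through weights of the type considered in Step 1, and then let $\varepsilon\to0.$ This proves equality in \eqref{Jup} for bounded $\psi.$ The general case follows from the monotonicity of $J.$
\end{proof}

\begin{corollary}[Extremality of constant weights]\label{extremal}
Let $\psi\in L^\tau(m)$ and $\log\psi\in L^1(m).$ Then, for every $y>0,$
\[
\PP\Bigl[Z\exp\int\log\psi\,dm>y\Bigr]\leq\PP[\mu(\psi)>y]\leq\PP\bigl[Z\,\|\psi\|_{L^\tau(m)}>y\bigr].
\]
\end{corollary}
\begin{proof}
Use the equality in \eqref{Jtail}, with the lower bound on $U_\psi$ for the firs 
inequality and Jensen's inequality for the second.
\end{proof}

\begin{remark}
The factorization does not come from a factorization of the measure. If $\mu\law Z\mu',$ then $\mu'(\T)=1$ by uniqueness, and hence $U_\psi\leq\sup\psi.$ But $h_1(dt)=\tau Q|v_1|^2e^{-Qt}dt,$ so $U_\psi$ is unbounded for $\psi=e^V$ with $v_1\neq0.$
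\end{remark}

\section{New Results on the Unit Interval}

Let $E\subset[0,1]$ be a finite union of disjoint closed intervals of positive length. Denote its logarithmic capacity by $c$ and its equilibrium measure by $\sigma(ds)=\rho(s)\,ds.$ Recall from \cite{ST} that
\begin{equation}\label{equil}
\int\log|s-t|\,\sigma(dt)=\log c,\qquad s\in E.
\end{equation}
The density $\rho$ is positive and analytic on the interior $E^\circ,$ with inverse square root singularities at the endpoints. Define
\[
L_E\triangleq\exp\Bigl(\mathcal N\bigl(0,\tfrac2\tau\log\tfrac1c\bigr)\Bigr).
\]
For $E=[0,1]$ we have $c=1/4$ and $\rho(s)=1/(\pi\sqrt{s(1-s)}),$ and $L_E$ is the lognormal $L$ of Theorem \ref{master} with $a=(1,\tau).$ We can now state our main result.

\begin{theorem}[Factorization for arbitrary weights]\label{main}
Let $\tau>1.$ Let $\varphi\geq0$ be a Borel function that vanishes outside $E$ and satisfies $M(\varphi)<\infty$ almost surely. There is a unique probability distribution $R_\varphi=R_{\varphi,E}$ on $[0,\infty)$ such that
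\begin{equation}\label{mainfac}
M(\varphi)\law\frac{2\pi}{\Gamma(1-1/\tau)}\,L_E\,R_\varphi\,Y.
\end{equation}
It satisfies
\begin{equation}\label{mainmom}
\E[L_ER_\varphi]=\frac1{2\pi}\int\varphi\,ds,\qquad \E\bigl[(L_ER_\varphi)^\tau\bigr]=\frac1{2\pi}\int\varphi^\tau ds.
\end{equation}
If $\log\varphi\in L^1(\sigma),$ then
\begin{equation}\label{mainlow}
R_\varphi\geq r_\varphi\triangleq\exp\int\log\Bigl(\frac{\varphi}{(2\pi\rho)^{1+1/\tau}}\Bigr)\,d\sigma.
\end{equation}
\end{theorem}

\begin{remark}
For $E=[0,1]$ and $\varphi=s^{\lambda_1}(1-s)^{\lambda_2},$ we find
\[
r_\varphi=2^{-[3(1+\tau)+2\tau(\lambda_1+\lambda_2)]/\tau}.
\]
This is exactly the constant in \eqref{masterfac}. So $R_\varphi/r_\varphi\geq1$ is the extension of $X_1X_2X_3$ to general weights.
\end{remark}

The proof wraps $E$ once around the circle by means of
\[
g(s)\triangleq\exp\bigl(2\pi i\,\sigma([0,s])\bigr).
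\]
This map is injective on $E^\circ$ and sends $\sigma$ to $m.$

\begin{lemma}[Wrapping]\label{wrap}
The smooth kernel
\[
\Delta(s,t)\triangleq\log\frac{c\,|g(s)-g(t)|}{|s-t|},\qquad s,t\in E^\circ,
\]
is positive semidefinite. Moreover, $\Delta(s,s)=\log(2\pi c\rho(s))$ and $\int\Delta(s,t)\,\sigma(dt)=0.$
\end{lemma}
\begin{proof}
The last two statements follow from $|g'|=2\pi\rho,$ from \eqref{equil}, and from $\int\log|z-w|\,m(dw)=0$ for $z\in\T.$

For $E=[0,1]$ positivity is explicit. Write $s=\sin^2(\theta/2)$ and $t=\sin^2(\theta'/2)$ with $\theta,\theta'\in(0,\pi),$ so that $g(s)=e^{2i\theta}.$ With $\xi=\tan(\theta/2-\pi/4)$ and $\xi'=\tan(\theta'/2-\pi/4),$
\[
\Delta(s,t)=\log\frac{\cos((\theta-\theta')/2)}{\sin((\theta+\theta')/2)}=\log\frac{1+\xi\xi'}{1-\xi\xi'}=2\sum_{n\text{ odd}}\frac{(\xi\xi')^n}{n}.
\]

For general $E,$ it is enough to show that $\iint\Delta\,d\nu\,d\nu\geq0$ for every real signed measure $\nu$ with a bounded density with respect to $\sigma.$ Subtracting a multiple of $\sigma$ does not change the integral, so we assume $\nu(E)=0.$ The integral is then $I(\nu)-I(g_*\nu),$ where $I$ denotes logarithmic energy.

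On the upper half-plane consider $\Theta(z)=\int\log(z-t)\,\sigma(dt)-\log c.$ It satisfies $\Re\Theta>0$ and $0<\Im\Theta<\pi.$ It is injective because $\Im\Theta'<0$ on a convex domain. Hence $e^{-2\Theta}$ is a conformal injection into the unit disk $\mathbb D.$ It is continuous up to the real line and equals $g$ on $E.$

Let $u=\Re\sum_{n\geq1}c_nz^n$ be a harmonic polynomial. Extend $w=u\circ e^{-2\Theta}$ to the plane by $w(\bar z)=w(z).$ By conformal invariance of the Dirichlet integral,
\[
\int_{\mathbb C}|\nabla w|^2\leq2\int_{\mathbb D}|\nabla u|^2=2\pi\sum_n n|c_n|^2.
\]
The logarithmic potential $\phi$ of $\nu$ satisfies $\int|\nabla\phi|^2=2\pi I(\nu)$ and $\int\nabla\phi\cdot\nabla w=2\pi\int w\,d\nu.$ The Cauchy--Schwarz inequality gives
\[
\Bigl(\int u\,d(g_*\nu)\Bigr)^2\leq I(\nu)\sum_n n|c_n|^2.
\]
Optimizing over $(c_n),$ we obtain $I(g_*\nu)=\sum_{n\geq1}n^{-1}|\int z^nd(g_*\nu)|^2\leq I(\nu).$
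\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{wrap} there is a continuous centered Gaussian field $G$ on $E^\circ$ with covariance $(2/\tau)\Delta.$ Take $G,$ $L_E$ and $\mu$ independent. The identity
\[
-\log|s-t|=\log\frac1c+\Delta(s,t)-\log|g(s)-g(t)|
\]
shows that the field underlying $M$ can be realized on $E^\circ$ as the sum of $\log L_E,$ of $G,$ and of the pull-back by $g$ of the field underlying $\mu.$ We have $ds=d\sigma/\rho,$ $\E[L_E]=c^{-1/\tau}$ and $\E[e^{G}]=(2\pi c\rho)^{1/\tau}.$ Therefore
\begin{equation}\label{lift}
M(\varphi)\law2\pi\,L_E\;\mu(\Psi),\qquad \Psi\circ g\triangleq\frac{\varphi\,e^G}{(2\pi\rho)^{1+1/\tau}}.
\end{equation}
Apply Theorem \ref{circle} conditionally on $G.$ The law of $U_\Psi$ depends measurably on $G,$ since its Mellin transform does. Let $R_\varphi$ be the mixture of these laws. Then \eqref{mainfac} follows from Theorem \ref{FBthm}.

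The first identity in \eqref{mainmom} follows by taking means in \eqref{mainfac}. For the second, we use $\E[L_E^\tau]=c^{-\tau}$ and $\E[e^{\tau G}]=(2\pi c\rho)^\tau$ to get
\[
\E\bigl[(L_ER_\varphi)^\tau\bigr]=c^{-\tau}\,\E\int\Psi^\tau dm
=c^{-\tau}\int\frac{\varphi^\tau(2\pi c\rho)^\tau}{(2\pi\rho)^{\tau+1}}\,\rho\,ds=\frac1{2\pi}\int\varphi^\tau ds.
\]
Finally, $G\in L^1(\sigma)$ almost surely because $\log\rho\in L^1(\sigma),$ and $\int G\,d\sigma$ has variance zero by Lemma \ref{wrap}. Hence $\exp\int\log\Psi\,dm=r_\varphi$ almost surely, which proves \eqref{mainlow}.
\end{proof}

\begin{remark}
By conditioning, \eqref{mainfac} persists when $\varphi$ is random and independent of $M.$ It therefore covers every field obtained from the logarithmic one by adding an independent continuous field, Gaussian or not.
\end{remark}

\begin{corollary}[Sharp tail bound]\label{tail}
Under the assumptions of Theorem \ref{main}, the function $y\mapsto\PP[M(\varphi)\leq y^{-1/\tau}]$ is completely monotone. If $\varphi\in L^\tau,$ then for every $y>0,$
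\[
\PP[M(\varphi)>y]\leq1-\exp(-C_\varphi\,y^{-\tau}),\qquad C_\varphi\triangleq\frac{(2\pi)^{\tau-1}}{\Gamma(1-1/\tau)^\tau}\int_0^1\varphi^\tau ds.
\]
Moreover, $y^\tau\,\PP[M(\varphi)>y]$ is increasing on $(0,\infty)$ and tends to $C_\varphi.$
\end{corollary}
\begin{proof}
By \eqref{mainfac}, $\PP[M(\varphi)\leq y]=\E[\exp(-Wy^{-\tau})]$ with $W=(2\pi L_ER_\varphi/\Gamma(1-1/\tau))^\tau.$ By \eqref{mainmom}, $\E[W]=C_\varphi.$ Now use Jensen's inequality and the fact that $(1-e^{-u})/u$ is decreasing.
\end{proof}

The value of the limit is known from \cite{RVtail}, \cite{W} under regularity assumptions on the weight. The new statements are the monotonicity and the bound at all levels. We conclude this section by showing that Theorem \ref{main} is best possible in three respects.

\begin{theorem}[Optimality]\label{optimal}
Let $\varphi$ be as in Theorem \ref{main}, and not zero almost everywhere.
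\begin{enumerate}
\item[(i)] If $\varphi\in L^\tau,$ then $M(\varphi)$ has no factor $Y(\tau')$ with $\tau'<\tau.$
\item[(ii)] If $\log\varphi\in L^1(\sigma),$ then $M(\varphi)$ has no factor $\exp(\mathcal N(0,b))$ with $b>\frac2\tau\log\frac1c.$
\item[(iii)] If $\varphi$ is the indicator function of $[0,\varepsilon]\cup[1-\varepsilon,1]$ and $\varepsilon$ is small enough, then neither $\log M(\varphi)$ nor $\log R_\varphi$ is infinitely divisible.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Such a factor would give $\liminf_{y\to\infty} y^{\tau'}\PP[M(\varphi)>y]>0,$ contrary to Corollary \ref{tail}.

(ii) Such a factor would give $\liminf_{q\to\infty}q^{-2}\log\E[M(\varphi)^{-q}]\geq b/2.$ On the other hand, \eqref{mainfac} and \eqref{mainlow} give $\E[M(\varphi)^{-q}]\leq K^q\,\Gamma(1+q/\tau)\,c^{-q^2/\tau}$ for some constant $K.$

(iii) Let $I_1,I_2$ be the two intervals and let $A_i$ be the average of the underlying field over $I_i.$ Then $A_1,A_2$ are jointly normal, with common variance $b_\varepsilon=(2/\tau)\log(1/\varepsilon)+O(1)$ and bounded covariance. By the scaling property of the logarithmic kernel, the law of the positive variable $\varepsilon^{-1}e^{b_\varepsilon/2-A_i}M(I_i)$ does not depend on $\varepsilon.$ Hence
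\[
b_\varepsilon^{-1/2}\bigl(\log M(\varphi)-\log\varepsilon+b_\varepsilon/2\bigr)
\]
converges in law, as $\varepsilon\to0,$ to the maximum of two independent standard normal variables. This limit has sub-Gaussian tails and is not normal, so it is not infinitely divisible \cite[Theorem 26.1]{Sato}. Infinite divisibility is preserved by weak limits, which proves the claim for $\log M(\varphi).$ The claim for $\log R_\varphi$ follows because $\log L_E$ and $\log Y$ are infinitely divisible.
\end{proof}

\section{The Derivative Martingale and the Dual Chaos}

In this section $E=[0,1],$ and we write $M_\tau$ and $L(\tau)$ to show the dependence on $\tau.$ It is known \cite{APS}, \cite{P} that $M_\tau/(1-1/\tau)$ converges in law as $\tau\downarrow1,$ in the vague topology on $(0,1).$ The limit, which we denote by $M_1,$ is a constant multiple of the derivative martingale.

For $0<\tau<1,$ let $M_\tau$ be the atomic dual chaos of \cite{BJRV}. Conditionally on $M_{1/\tau},$ it is the stable random measure with
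\begin{equation}\label{dual}
\E\bigl[e^{-M_\tau(\varphi)}\,\big|\,M_{1/\tau}\bigr]=e^{-M_{1/\tau}(\varphi^\tau)}.
\end{equation}

\begin{theorem}[The full range of $\tau$]\label{all}
Let $\tau>0$ and let $\varphi\geq0$ be a Borel function on $(0,1)$ with $M_\tau(\varphi)<\infty$ almost surely. There is a unique probability distribution $R$ on $[0,\infty)$ such that
\begin{equation}\label{allfac}
M_\tau(\varphi)\law L(\tau)\,R\,Y(\tau).
\end{equation}
In the critical case we have, for every $y>0,$
\begin{equation}\label{crittail}
\PP[M_1(\varphi)>y]\leq1-\exp\Bigl(-\frac1y\int_0^1\varphi\,ds\Bigr).
\end{equation}
\end{theorem}
\begin{proof}
Uniqueness follows from Lemma \ref{closure}, and the case $\tau>1$ is Theorem \ref{main}.

Let $\tau=1.$ For continuous $\varphi$ with compact support in $(0,1),$ pass to the limit in Theorem \ref{main} and Corollary \ref{tail}, using Lemma \ref{closure} and $(1-1/\tau)\Gamma(1-1/\tau)\to1.$ Next fix such a function $\chi\geq0.$ Consider the Borel functions $h:(0,1)\to[0,1]$ for which $\varphi=\chi h$ satisfies \eqref{allfac} and \eqref{crittail}. This class contains the continuous functions. It is closed under pointwise limits by dominated convergence and Lemma \ref{closure}, so it contains all Borel $h.$ A general $\varphi$ is an increasing limit of functions of the form $\chi h,$ and Lemma \ref{closure} applies once more.

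Let $\tau<1.$ By \eqref{dual}, $M_\tau(\varphi)\law S\,M_{1/\tau}(\varphi^\tau)^{1/\tau},$ where $\E[e^{-uS}]=e^{-u^\tau}.$ Apply Theorem \ref{main} to $M_{1/\tau}(\varphi^\tau).$ The claim follows from the identities
\[
L(1/\tau)^{1/\tau}\law L(\tau),\qquad Y(1/\tau)^{1/\tau}\law Y(1),\qquad S\,Y(1)\law Y(\tau).
\]
The first two are immediate, and the last holds because $\PP[SY(1)\leq y]=\E[e^{-S/y}].$
\end{proof}

\begin{remark}
Limit laws of maxima of logarithmically correlated Gaussian fields are Gumbel laws shifted by the logarithm of a derivative martingale, see \cite{Mad}. When $M_1(\varphi)>0,$ Theorem \ref{all} shows that $y\mapsto\E[\exp(-e^{-y}M_1(\varphi))]$ is the distribution function of a sum of four independent terms: \emph{two} standard Gumbel variables, a normal variable of variance $4\log2,$ and $\log R.$ The second Gumbel variable, which was found in the solvable models of \cite{FB} and \cite{FLDR}, is thus present for every weight.
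\end{remark}

\section{Proof of Theorem \ref{link}}

Fix $\tau>1$ and $q>0,$ and put
\[
F(v)\triangleq\E\bigl[\mu(e^V)^{-q}\bigr].
\]
We use the conventions $v_{-j}=\bar v_j$ and $\partial_{-j}=\bar\partial_j$ for $j\geq1,$ and $v_0=0.$ We let $\partial_0$ denote multiplication by $-q.$

Let $B_n,$ $n\geq1,$ be independent complex Brownian motions with $\E|B_n(t)|^2=t.$ For $0<r<1$ define the smooth field and its covariance
\[
X_r(z)\triangleq2\Re\sum_{n\geq1}\frac{B_n(r^n)}{\sqrt{\tau n}}\,z^n,\qquad K_r(z,w)=-\frac2\tau\log|1-rz/w|.
\]
The measures $\mu_r=\exp(X_r-K_r(1,1)/2)\,m$ form a uniformly integrable martingale, and we realize $\mu$ as its limit. By the conditional Jensen inequality and Theorem \ref{FBthm},
\begin{equation}\label{ui}
\sup_{r<1}\E\bigl[\mu_r(\T)^{-2q}\bigr]\leq\E[Z^{-2q}]<\infty.
\end{equation}

Identities of the following kind are the Virasoro constraints of $\beta$-ensembles \cite{AMOS} and the Ward identities of Liouville theory, for which the method of Gaussian integration by parts was developed in \cite{KRV}. We include a proof of the form that we need.

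\begin{lemma}[Ward identities]\label{ward}
For every $k\geq1,$
\begin{equation}\label{wardeq}
\Bigl(Qk\,\partial_k+\tau\sum_{j\in\mathbb Z}jv_j\,\partial_{j+k}-\sum_{j=0}^{k-1}\partial_j\partial_{k-j}\Bigr)F=0.
\end{equation}
\end{lemma}
\begin{proof}
Write $\nu=e^V\mu$ and $\nu_j=\int z^jd\nu.$ Since $|\nu_j|\leq\nu_0,$ we may differentiate under the expectation:
\begin{equation}\label{derivs}
\partial_jF=-q\,\E[\nu_0^{-q-1}\nu_j],\qquad
\partial_j\partial_lF=q(q+1)\,\E[\nu_0^{-q-2}\nu_j\nu_l]+\partial_{j+l}F.
\end{equation}
With our convention these formulas also hold when an index is zero.

Let $\nu^r=e^V\mu_r$ and $\nu_0^r=\nu^r(\T).$ Let $D=-i\,d/d\theta,$ where $z=e^{i\theta}.$ The integral of $D(z^ke^{V+X_r})$ over $\T$ vanishes, that is,
\[
\int z^k\,(k+DV+DX_r)\,d\nu^r=0.
\]
Multiply by $(\nu_0^r)^{-q-1},$ take expectations, and apply Gaussian integration by parts to $DX_r(z).$ Since $D_zK_r(z,w)$ vanishes at $w=z$ and is antisymmetric in $(z,w),$ we obtain
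\begin{equation}\label{wardr}
\E\Bigl[(\nu_0^r)^{-q-1}\int z^k(k+DV)\,d\nu^r\Bigr]=(q+1)\,\E\Bigl[(\nu_0^r)^{-q-2}\iint\Lambda_r\,d\nu^r d\nu^r\Bigr],
\end{equation}
where
\[
\Lambda_r(z,w)=\frac{z^k-w^k}{2}\,D_zK_r(z,w)=\frac{z^k-w^k}{2\tau}\Bigl(\frac{rz}{w-rz}-\frac{rw}{z-rw}\Bigr).
\]
From $|z-rw|\geq\sqrt r\,|z-w|$ we get $|\Lambda_r|\leq k/\tau.$ As $r\to1,$ the kernel $\Lambda_r$ converges, uniformly away from the diagonal, to
\[
-\frac{(z^k-w^k)(z+w)}{2\tau(z-w)}=-\frac1\tau\Bigl(\frac{z^k+w^k}2+\sum_{j=1}^{k-1}z^jw^{k-j}\Bigr).
\]
The measure $\nu$ has no atoms, so $\nu\otimes\nu$ does not charge the diagonal. Hence the random variables on both sides of \eqref{wardr} converge almost surely. They are bounded by a constant times $\mu_r(\T)^{-q},$ so they are uniformly integrable by \eqref{ui}. In the limit,
\[
\E\Bigl[\nu_0^{-q-1}\Bigl(k\nu_k+\sum_{j\in\mathbb Z}jv_j\nu_{j+k}\Bigr)\Bigr]=-\frac{q+1}\tau\sum_{j=0}^{k-1}\E\bigl[\nu_0^{-q-2}\nu_j\nu_{k-j}\bigr].
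\]
Multiplying by $-q\tau$ and using \eqref{derivs} and $Q=1+\tau$ gives \eqref{wardeq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{link}]
Define
\[
\widehat H(v)\triangleq e^{\tau\|v\|^2}F(v)/\E[Z^{-q}].
\]
Adding the drift $t\sqrt{\tau n}\,v_n$ to each $B_n(t)$ replaces $\mu$ by $e^V\mu.$ By the Cameron--Martin formula,
\[
\widehat H(v)=\frac{1}{\E[Z^{-q}]}\,\E\Bigl[Z^{-q}\exp\Bigl(2\Re\sum_n\sqrt{\tau n}\,\bar v_nB_n(1)\Bigr)\Bigr].
\]
Thus $\widehat H$ is an everywhere convergent power series in any finite set of the variables $v_n,\bar v_n.$ Rotation invariance of $\mu$ makes it invariant under $v_n\mapsto e^{in\theta}v_n.$ It follows that $\widehat H=\sum_n\widehat H_n$ with $\widehat H_n\in\mathcal H_n$ and $\widehat H_0=1.$ We have to show that the $\widehat H_n$ satisfy \eqref{rec}.

From now on all indices are positive. The operator in \eqref{wardeq} is
\[
(Qk+q)\partial_k+\tau kq\,\bar v_k+\tau\sum_{j}\bigl(jv_j\partial_{j+k}-(j+k)\bar v_{j+k}\bar\partial_j\bigr)-\sum_{i+j=k}(\partial_i+\tau i\bar v_i)\,\partial_j.
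\]
Passing from $F$ to $\widehat H$ replaces $\partial_j$ by $\partial_j-\tau j\bar v_j$ and $\bar\partial_j$ by $\bar\partial_j-\tau jv_j.$ The first of the two sums is unchanged by this substitution. Hence $\widehat H$ is annihilated by
\begin{align*}
W_k\triangleq{}&(Qk+q)\partial_k-\tau Qk^2\bar v_k+\tau\sum_{j}\bigl(jv_j\partial_{j+k}-(j+k)\bar v_{j+k}\bar\partial_j\bigr)\\
&-\sum_{i+j=k}\partial_i\partial_j+\tau\sum_{i+j=k}j\bar v_j\,\partial_i.
\end{align*}
Multiply by $kv_k$ and sum over $k.$ Comparing with \eqref{Adef}, we find
\[
\sum_kkv_kW_k=\A+q\sum_kkv_k\partial_k-\tau Q\sum_kk^3|v_k|^2+\mathcal B-\bar{\mathcal B},
\]
where
\[
\mathcal B\triangleq\tau\sum_{i,j}j(i+j)\,v_{i+j}\bar v_j\,\partial_i,\qquad
\bar{\mathcal B}\triangleq\tau\sum_{i,j}j(i+j)\,\bar v_{i+j}v_j\,\bar\partial_i.
\]
Since $\widehat H$ is real, $(\mathcal B-\bar{\mathcal B})\widehat H$ is purely imaginary. Taking twice the real part of $\sum_kkv_kW_k\widehat H=0$ therefore gives
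\[
\Bigl(\A+\bar\A+q\sum_kk\,(v_k\partial_k+\bar v_k\bar\partial_k)\Bigr)\widehat H=2\tau Q\sum_kk^3|v_k|^2\,\widehat H.
\]
The component of this equation in $\mathcal H_n$ is \eqref{rec}. By the uniqueness in Theorem \ref{exist}, $\widehat H_n=H_n(q,v\,|\,a),$ which is the first assertion.

By \eqref{TL}, the variables $\log\mu(e^V)$ and $\log Z+T(a,v)$ then have the same finite Laplace transform for all $q>0.$ Hence they have the same law.
\end{proof}

\section{Conclusions}

We have shown that the lognormal and Fr\'echet factors of the Selberg integral distribution do not depend on Selberg's formula. They are factors of the mass of every weight, in the subcritical, critical and dual regimes. The Fr\'echet factor is inherited from the circle, as suggested in \cite{O}. The passage to the interval is the random change of weight \eqref{lift}, and the law of the remainder is a mixture built from the explicit sums of squares \eqref{hdef}. In contrast, infinite divisibility of the logarithm depends on the choice of the weight.

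Some questions remain open. We have no closed form for $R_\varphi$ in general, and we have not determined the weights for which $\log R_\varphi$ is infinitely divisible. Theorem \ref{exist} allows complex conjugate periods, for which we do not know a corresponding random measure. Finally, our proof is specific to dimension one. We do not know whether the chaos with an exactly logarithmic covariance in the plane has a Fr\'echet factor for every weight.

\end{document}
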